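\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\RLS}{\mathrm{RLS}}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}
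\newcommand{\sU}{\mathscr{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}

\title{Spectral Universality of Regularized Linear Regression\\ via the Gaussian Covariance Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudeja, Sen and Lu proved that regularized least squares estimators, and the proximal gradient iterates that compute them, behave identically on all randomly signed sensing matrices with the same limiting spectrum and generic singular vectors. The known proofs of this theorem and of its close relatives expand an algorithm into a sum over graphs. This paper makes two contributions. (1) We give a short analytic proof with no graph expansion and no appeal to an existing state evolution theorem. The signs, the signal and the noise are encoded in one Gaussian vector, and the classical covariance identity for Gaussian vectors supplies all the estimates. (2) The same proof enlarges the universality class. The entrywise bound $N^{-1/2+\epsilon}$ on the centered powers of the Gram matrix is replaced by a condition with no rate, which is also necessary.
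\end{abstract}

\tableofcontents

\section{Introduction}

Many problems in signal processing and statistics ask for an estimate of a vector $\beta_\star\in\R^N$ from measurements
\begin{equation}\label{eq:model}
y=X\beta_\star+\varepsilon,
\end{equation}
where $X\in\R^{M\times N}$ is a known sensing matrix and $\varepsilon$ is noise. The limiting error of convex estimators can be computed when $X$ is rotationally invariant \cite{GAK}. Sensing matrices used in practice are far less random, but experiments have long shown that they often obey the same predictions \cite{DT,Monajemi}.

Dudeja, Sen and Lu \cite{DSL} turned this observation into a theorem, for matrices whose only randomness is a sign on each column. Their proof is a long moment calculation. The purpose of this paper is to prove their theorem by differentiation instead. The Jacobian of a suitably centered iteration is a sum of alternating products of deterministic matrices and random diagonal matrices. A short induction (Lemma~\ref{lem:words}) shows that such products have small entries, even though the diagonal factors depend on one another and on the sensing matrix. A central limit theorem for the iterates follows, and universality follows from it by approximation in $L^2$.

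\subsection{Model, RLS Estimators, and Assumptions}

We study \eqref{eq:model} as $N\to\infty$, with $M$ depending on $N$ in any way.

\begin{assumption}[Signal and Noise]\label{as:data}
The entries of $\beta_\star$ are i.i.d.\ copies of a random variable $\mathsf B$ with finite moments of all orders, $\varepsilon\sim\mathcal N(0,\sigma^2I_M)$ for some $\sigma\ge0$, and $X,\beta_\star,\varepsilon$ are independent.
\end{assumption}

\begin{assumption}[Regularizer]\label{as:reg}
The function $\rho$ on $\R$ is proper, closed and convex, and $\rho(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

The regularized least squares (RLS) estimator is
\begin{equation}\label{eq:rls}
\beta_\RLS\in\arg\min_{\beta\in\R^N}\ \frac12\|y-X\beta\|^2+\sum_{j=1}^N\rho(\beta_j).
\end{equation}
For a step size $\zeta>0$, let $\eta(x)=\arg\min_u\{\zeta\rho(u)+(x-u)^2/2\}$ be the proximal map, which is $1$-Lipschitz. The proximal gradient iterates are
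\begin{equation}\label{eq:prox}
\beta^{(1)}=\eta(X\tran y),\qquad
\beta^{(t+1)}=\eta\big(\beta^{(t)}-\zeta X\tran X\beta^{(t)}+\zeta X\tran y\big).
\end{equation}

\subsection{Main Results}

For a possibly random $N\times N$ matrix $W$, put
\[
|W|_p=\Big(\frac1N\sum_{i,j=1}^N\E|W_{ij}|^p\Big)^{1/p}.
\]
We call a sequence of such matrices \emph{flat} if $|W|_4\to0$ as $N\to\infty$.

\begin{definition}[Universality Class]\label{def:class}
Let $\mu$ be a compactly supported probability measure on $[0,\infty)$, with moments $m_k$. A sequence of sensing matrices $X$ belongs to $\sU_0(\mu)$ if:
\begin{enumerate}
\item $X=JS$, where $J$ is deterministic and $S$ is diagonal with i.i.d.\ uniform signs;
\item $\|J\|_\op=O(1)$;
\item $(J\tran J)^k-m_kI$ is flat for every $k\in\N$.
\end{enumerate}
\end{definition}

\begin{definition}[Test Functions]\label{def:test}
A continuous $h:\R^k\times\R\to\R$ is a \emph{test function} if, for some $L\ge0$ and $D\in\N$ and all $x,x',b$,
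\[
|h(x;b)-h(x';b)|\le L\|x-x'\|(1+\|x\|+\|x'\|+|b|^D),\qquad |h(x;b)|\le L(1+\|x\|^D+|b|^D).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:data} and \ref{as:reg} hold, and let $X=JS$ and $\tilde X=\tilde J\tilde S$ belong to $\sU_0(\mu)$.
\begin{enumerate}
\item \emph{Proximal iterates.} For every $\zeta>0$, $T\in\N$ and test function $h$, the average
\[
\frac1N\sum_{j=1}^N h\big(\beta^{(1)}_j,\dots,\beta^{(T)}_j;\beta_{\star,j}\big)
\]
converges in probability to a constant, and the constant is the same for $X$ and $\tilde X$.
\item \emph{RLS estimator.} Suppose also that, for some $\kappa>0$, either (a) $\rho$ is $\kappa$-strongly convex, or (b) $J\tran J\succeq\kappa I$ and $\tilde J\tran\tilde J\succeq\kappa I$ for all large $N$. Then the minimizer in \eqref{eq:rls} is unique (for large $N$ in case (b)). For every test function $h$, the average $N^{-1}\sum_jh(\beta_{\RLS,j};\beta_{\star,j})$ converges in probability to a constant, and the constant is the same for $X$ and $\tilde X$.
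\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{DSL}. That theorem states that the difference between the averages for $X$ and $\tilde X$ tends to zero in probability, when both lie in a class $\sU(\mu)$ that is smaller than $\sU_0(\mu)$ (see Section~\ref{sec:examples}). It also assumes that the law of $\mathsf B$ is determined by its moments, which we do not need.
\end{remark}

\paragraph{Organization:} Section~\ref{sec:examples} gives examples and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a central limit theorem, which is proved in Section~\ref{sec:clt}. Section~\ref{sec:discussion} shows that flatness is necessary.

\paragraph{Notations:} Scalar functions act on vectors entrywise, and $\circ$ is the entrywise product of matrices. The Jacobian $\nabla v$ of a vector-valued function $v$ has rows $\nabla v_j$. We write $\ii=\sqrt{-1}$ and $\mu(a)=\int a\dd\mu$. Constants $C$ do not depend on $N$. Two standard Gaussian vectors are \emph{$r$-correlated} if they are jointly Gaussian with cross-covariance $rI$. If $\|B\|_\op\le b$ surely, then for every random matrix $W$,
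\begin{equation}\label{eq:elem}
|B|_4^4\le b^2|B|_2^2\le b^4,\qquad
|BW|_2,\ |WB|_2\le b|W|_2,\qquad
|B\circ W|_2\le b|W|_4,\qquad
\|B\circ B\|_\op\le b^2.
\end{equation}
The third bound is the Cauchy--Schwarz inequality combined with the first. The fourth holds because the rows and columns of the nonnegative matrix $B\circ B$ sum to at most $b^2$. By Jensen's inequality we also have
\begin{equation}\label{eq:diag}
\frac1N\sum_j\E|W_{jj}|\le|W|_4.
\end{equation}

\section{The Universality Class: Examples}\label{sec:examples}

\subsection{Matrices with Generic Singular Vectors}

The class $\sU(\mu)$ of \cite{DSL} consists of the matrices that satisfy conditions 1 and 2 of Definition~\ref{def:class} and, for all $k\in\N$ and $\epsilon>0$,
\[
\frac{\Tr(J\tran J)^k}{N}\to m_k,\qquad
\max_{i,j}\Big|\Big((J\tran J)^k-\frac{\Tr(J\tran J)^k}{N}I\Big)_{ij}\Big|=O(N^{-1/2+\epsilon}).
\]
For such a matrix, $A=(J\tran J)^k-m_kI$ satisfies $|A|_4^4\le\|A\|_\op^2\max_{i,j}A_{ij}^2\to0$. Hence $\sU(\mu)\subset\sU_0(\mu)$. This covers the examples in \cite{DSL}, among them signed incoherent tight frames, masked orthogonal matrices, subsampled Hadamard transforms and rotationally invariant matrices.

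\subsection{Block Diagonal Matrices}

Let $H_n$ be an $n\times n$ orthogonal Hadamard matrix, and let $J$ be block diagonal with any number of blocks, each equal to $2^{-1/2}[\,I_n\ \ H_n\,]$. Then $J\tran J$ is a projection, and the nonzero entries of $(J\tran J)^k-\frac12I$ are $\pm1/(2\sqrt n)$. So $JS\in\sU_0(\mathrm{Bern}(1/2))$ whenever $n\to\infty$, however slowly. If $n$ is of order $\log N$, then $JS\notin\sU(\mathrm{Bern}(1/2))$.

\section{Related Work}\label{sec:related}

\paragraph{The Original Proof.} The proof in \cite{DSL}, which builds on \cite{DLS}, reduces the proximal method to vector approximate message passing (VAMP). It then removes degeneracies by a perturbation, balances the matrices, orthogonalizes the iterates, expands them in Hermite polynomials over colored trees, and bounds the variance by the Efron--Stein inequality. We use none of its lemmas, but we keep three of its ideas: approaching the estimator through the proximal method, replacing $X\tran\varepsilon$ by $(X\tran X)^{1/2}w$, and reducing to iterations with trace-free matrices and divergence-free nonlinearities. Such iterations come from \cite{MP,RSF,Takeuchi}, and reductions of first order methods to message passing come from \cite{CMW}.

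\paragraph{Simplified Moment Methods.} The simplest earlier route we know of is that of Wang, Zhong and Fan \cite{WZF}. They expand polynomial iterations into tensor networks, prove by a combinatorial analysis that the values of these networks are universal, and reach Lipschitz nonlinearities through the state evolution for rotationally invariant matrices \cite{Fan}. Their theorem assumes entries of size at most $N^{-1/2+\epsilon}$ and nonsingular state evolution covariances. Gorini, Jones, Kunisky and Pesenti \cite{GJKP} develop the diagrammatic approach through traffic distributions. They treat polynomial nonlinearities, and they reach some matrices with no random signs, which our method does not. The proof below needs no diagrams, no comparison with a Haar matrix and no nondegeneracy assumption.

\paragraph{Freeness of Jacobians.} Closest in spirit is the work of Opper and \c{C}akmak \cite{OC}. They explain the absence of memory terms in VAMP-type iterations by assuming, as a heuristic, that the matrix is asymptotically free from the diagonal factors of the Jacobian. Lemma~\ref{lem:words} is a rigorous form of that assumption. Freeness was known for structured matrices and independent diagonal factors \cite{TCSV,AF}, and for Jacobians of networks with Gaussian or Haar weights \cite{Yang,CH}.

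\paragraph{Gaussian Analysis.} Proving normal approximation by showing that an inner product of gradients concentrates is the method of \cite{Chatterjee,NP}. We use its characteristic function form, as in \cite{NO}. Pairing integration by parts with the Poincar\'e inequality is standard for Gaussian random matrices \cite{Pastur}. Gaussian interpolation \cite{CL} and Stein's method \cite{GSS} have been applied to message passing on matrices with independent entries. Here the matrix is fixed, and we differentiate in the data.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Roadmap.}
\begin{enumerate}
\item Section~\ref{sec:setup} sets up the notation and recalls the covariance identity.
\item Section~\ref{sec:fields} defines a space of VAMP iterates, called fields, whose only nonlinearity is the sine. Theorem~\ref{thm:clt} states that their coordinates are asymptotically Gaussian.
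\item Section~\ref{sec:closure} shows that limits of trigonometric polynomials in fields are preserved by the steps of a first order method and have universal empirical laws.
\item Section~\ref{sec:finish} checks that the proximal iterates and the RLS estimator are such limits.
\end{enumerate}

\subsection{Functions of a Gaussian Vector}\label{sec:setup}

Fix $\mu$ and a compact interval $\cI\subset[0,\infty)$. Let $\sF$ be the set of sequences of deterministic symmetric matrices $\Psi$ with spectrum in $\cI$ such that $\Psi^k-m_kI$ is flat for all $k$. We assume that $\sF$ is nonempty. By \eqref{eq:diag}, $N^{-1}\Tr\Psi^k\to m_k$, so $\mu$ is supported on $\cI$. The Weierstrass theorem and the first bound in \eqref{eq:elem} give
\begin{equation}\label{eq:aflat}
a(\Psi)-\mu(a)I\ \text{ is flat for all }a\in C(\cI)\text{ and }\Psi\in\sF.
\end{equation}

A \emph{rule} $v$ assigns to each $N$ and each symmetric $N\times N$ matrix $\Psi$ with spectrum in $\cI$ a measurable map $g\mapsto v(g)$ from $\R^N$ to $\R^N$, defined up to null sets. We evaluate rules at $g\sim\mathcal N(0,I_N)$. A rule is \emph{odd} or \emph{even} if it is so as a function of $g$. A limit is \emph{universal} if it exists and is the same for all $\Psi\in\sF$.

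Our one tool is the following classical consequence of Gaussian integration by parts (see, \emph{e.g.}, \cite{BGH}).

\begin{fact}[Covariance Identity]
Let $\xi,\xi^\theta$ be $\theta$-correlated standard Gaussian vectors in $\R^n$. If $F,G:\R^n\to\R$ are smooth and $F,G,\nabla F,\nabla G$ are square integrable under the Gaussian measure, then
\begin{equation}\label{eq:cov}
\Cov\big(F(\xi),G(\xi)\big)=\int_0^1\E\big\langle\nabla F(\xi),\nabla G(\xi^\theta)\big\rangle\dd\theta.
\end{equation}
\end{fact}

For smooth Lipschitz $F$, this gives the Poincar\'e inequalities
\begin{equation}\label{eq:poincare}
\Var F\le\E\|\nabla F\|^2,\qquad \E(F-\E F)^4\le9\,\E\|\nabla F\|^4.
\end{equation}
For the first, take $G=F$ and use Cauchy--Schwarz. For the second, assume $\E F=0$ and obtain in the same way $\E F^4=\Cov(F^3,F)\le3(\E F^4)^{1/2}(\E\|\nabla F\|^4)^{1/2}$.

\subsection{A Universality Principle for Fields}\label{sec:fields}

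\begin{definition}[Fields]
Define vector spaces of rules by
\[
\cG_0=\{a(\Psi)g:a\in C(\cI)\},\qquad
\cG_{t+1}=\cG_t+\spn\{a(\Psi)u_z:\ z\in\cG_t,\ a\in C(\cI),\ \mu(a)=0\},
\]
where
\[
u_z=\sin z-\omega(z)\,z,\qquad \omega(z)=\lim_{N\to\infty}\frac1N\sum_j\E\cos z_j.
\]
The elements of $\cG=\bigcup_t\cG_t$ are called \emph{fields}.
\end{definition}

The next theorem is proved by induction on $t$. Its statement for $\cG_t$ shows that $\omega(z)$ is universal for $z\in\cG_t$, and hence that $\cG_{t+1}$ is well defined.

\begin{theorem}\label{thm:clt}
Let $t\ge0$, $x,z\in\cG_t$ and $r\in[0,1]$, and let $g,g'$ be $r$-correlated. There is $\gamma\ge0$ such that, for every $\Psi\in\sF$,
\[
\frac1N\sum_{j=1}^N\Big|\E\,e^{\ii(x_j(g)+z_j(g'))}-e^{-\gamma/2}\Big|\to0.
\]
\end{theorem}

The proof is in Section~\ref{sec:clt}. For now, note that the chain rule gives
\begin{equation}\label{eq:chain}
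\nabla[a(\Psi)g]=a(\Psi),\qquad
\nabla[a(\Psi)u_z]=a(\Psi)\,\diag\big(\cos z-\omega(z)\big)\,\nabla z.
\end{equation}
By induction, every field $z$ is smooth and odd, with $\|\nabla z\|_\op\le C$. In particular $\E z_j=0$, and $\E z_j^4\le C$ by \eqref{eq:poincare}.

\subsection{A Universality Principle for First Order Methods}\label{sec:closure}

Let $\cT=\spn\{\cos z,\ \sin z:z\in\cG\}$. Since $\cG$ is a vector space, $\cT$ is an algebra under the entrywise product. Put
\[
\|v\|_*=\sup_{\Psi\in\sF}\ \limsup_{N\to\infty}\big(N^{-1}\E\|v\|^2\big)^{1/2},
\]
and let $\cV$ be the closure of $\cT$, that is, the space of rules $v$ with $\inf_{p\in\cT}\|v-p\|_*=0$. Write $S=\diag(\sign g)$.

\begin{proposition}\label{prop:closure}
The space $\cV$ has the following properties.
\begin{enumerate}
\item $q(g)\in\cV$ for every Borel $q:\R\to\R$ with $\E q(g_1)^2<\infty$.
\item If $v^1,\dots,v^k\in\cV$ and $f:\R^k\to\R$ is Lipschitz, then $f(v^1,\dots,v^k)\in\cV$.
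\item If $v\in\cV$ is even and $a\in C(\cI)$, then $Sa(\Psi)Sv$ is even and lies in $\cV$.
\item If $v^1,\dots,v^k\in\cV$, then the empirical law $\hat\nu_N$ of the points $(v^1_j,\dots,v^k_j)$, $j\le N$, converges in probability, in the Wasserstein distance $W_2$, to a universal deterministic law.
\end{enumerate}
\end{proposition}

\begin{proof}
Real trigonometric polynomials with arbitrary frequencies are dense in $L^2(\pi)$ for every probability measure $\pi$ on $\R^m$. Indeed, if $f$ is orthogonal to all of them, then the measure $f\dd\pi$ has zero Fourier transform.

\emph{Part 1.} Apply this with $\pi=\mathcal N(0,1)$, noting that $g\in\cG$.

\emph{Part 2.} Let $Z=(z^1,\dots,z^m)$ be fields, and let $\pi_N$ be the law of $(z_j^1,\dots,z_j^m)$ for a uniformly random index $j$. The laws $\pi_N$ have bounded fourth moments. Their characteristic functions have universal limits, by Theorem~\ref{thm:clt} with $x$ a linear combination of $z^1,\dots,z^m$ and $z=0$. So $\pi_N$ converges in $W_2$ to a universal law $\pi$. If $F$ is Lipschitz and $P$ is a trigonometric polynomial, it follows that
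\[
\|F(Z)-P(Z)\|_*=\|F-P\|_{L^2(\pi)}.
\]
Since $P(Z)\in\cT$, density gives $F(Z)\in\cV$. This shows that $\cG\subset\cV$, and it proves part 2 when all $v^l$ lie in $\cT$. The general case follows from $\|f(v^1,\dots,v^k)-f(p^1,\dots,p^k)\|_*\le C\sum_l\|v^l-p^l\|_*$.

\emph{Part 3.} We first show that $S$ maps $\cV$ into itself. By part 1, there are $s^n\in\cT$ with $\|s^n-\sign g\|_*\to0$. Any $p\in\cT$ has bounded entries, so $Sp$ is the limit of the products $\diag(s^n)p\in\cT$. Since $S$ preserves $\|\cdot\|_*$, we get $S\cV\subset\cV$. Moreover $S$ exchanges even and odd rules, and $a(\Psi)$ preserves parity. It remains to show that $a(\Psi)v\in\cV$ when $v\in\cV$ is odd.

If $p\in\cT$ approximates an odd rule $v$, then the odd part of $p$ approximates it at least as well, because $g$ and $-g$ have the same law. This odd part is a linear combination of sines of fields. As $a(\Psi)$ is bounded, it suffices to treat $v=\sin z$. Consider
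\[
\cM=\spn\{b(\Psi)g,\ b(\Psi)u_x:\ b\in C(\cI),\ x\in\cG\}.
\]
This space is invariant under $a(\Psi)$. It contains $\cG$, and hence also $\sin z=u_z+\omega(z)z$. Splitting $b$ as $(b-\mu(b))+\mu(b)$ shows that $\cM\subset\cG+\cT\subset\cV$. Therefore $a(\Psi)\sin z\in\cV$.

\emph{Part 4.} For $p\in\cT$, the average $N^{-1}\sum_jp_j$ has gradient of norm $O(N^{-1/2})$, so its variance is $O(1/N)$ by \eqref{eq:poincare}. Suppose first that $v^l=P_l(Z)\in\cT$ for all $l$. With $\pi$ as in part 2, let $\nu$ be the image of $\pi$ under $(P_1,\dots,P_k)$. Since $\cT$ is an algebra, every moment of $\hat\nu_N$ converges in probability to the corresponding moment of $\nu$. All these laws live on a fixed cube, so $\E W_2^2(\hat\nu_N,\nu)\to0$.

In general, approximate each $v^l$ within $1/(kn)$ by an element of $\cT$, and let $\nu_n$ be the universal limit law of the approximants. For every $\Psi\in\sF$,
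\[
\limsup_{N\to\infty}\big(\E W_2^2(\hat\nu_N,\nu_n)\big)^{1/2}\le1/n.
\]
Hence $W_2(\nu_n,\nu_{n'})\le1/n+1/n'$. The laws on $\R^k$ with finite second moment are complete under $W_2$ \cite[Chapter 6]{Villani}. So $\nu_n$ has a limit $\nu$, and $\E W_2^2(\hat\nu_N,\nu)\to0$.
\end{proof}

\subsection{Universality of RLS Estimators and the Proximal Method}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cI=[0,K]$ with $K$ so large that $J\tran J$ and $\tilde J\tran\tilde J$ belong to $\sF$. In case 2(b), discard finitely many $N$ and take $\cI=[\kappa,K]$. It suffices to show that the averages in the theorem have universal limits.

\paragraph{Step 1: Encoding the data.} Let $\Psi=J\tran J$. The iterates \eqref{eq:prox} and the minimizers in \eqref{eq:rls} depend only on $X\tran X=S\Psi S$ and $X\tran y$. Given $S$ and $\beta_\star$, the vector $X\tran\varepsilon$ has law $\mathcal N(0,\sigma^2S\Psi S)$. So, without changing the law of the averages, we may replace $X\tran y$ by
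\[
\bar y=S\Psi S\beta_\star+S\Psi^{1/2}Sw,
\]
where $w\sim\mathcal N(0,\sigma^2I_N)$ is independent of $(S,\beta_\star)$.

Every probability law on $\R^2$ is a Borel image of the atomless law of $|g_1|$, and $|g_1|$ is independent of $\sign g_1$. We can therefore realize all the data as
\[
S=\diag(\sign g),\qquad\beta_\star=q_1(|g|),\qquad w=q_2(|g|)
\]
for fixed Borel functions $q_1,q_2$. By part 1 of Proposition~\ref{prop:closure}, the rules $\beta_\star$, $w$ and $|\beta_\star|^D$, for any $D\in\N$, are even elements of $\cV$.

\paragraph{Step 2: The proximal iterates.} By part 3 of Proposition~\ref{prop:closure}, $\bar y$ is an even element of $\cV$. We have $\beta^{(1)}=\eta(\bar y)$ and $\beta^{(t+1)}=\Phi(\beta^{(t)})$, where
\[
\Phi(\beta)=\eta\big((I-\zeta S\Psi S)\beta+\zeta\bar y\big).
\]
By parts 2 and 3 and induction, every $\beta^{(t)}$ is an even element of $\cV$.

\paragraph{Step 3: The RLS estimator.} For the second claim, choose $\zeta=1/K$. The relation $u=\eta(x)$ is equivalent to $x-u\in\zeta\partial\rho(u)$. Hence $\Phi(\beta)=\beta$ if and only if $\bar y-S\Psi S\beta\in\partial\rho(\beta)$ entrywise, which is the optimality condition for \eqref{eq:rls}. In case (a), strong monotonicity of $\partial\rho$ makes $\eta$ Lipschitz with constant $(1+\zeta\kappa)^{-1}$, and $\|I-\zeta S\Psi S\|_\op\le1$. In case (b), $\|I-\zeta S\Psi S\|_\op\le1-\zeta\kappa$. In both cases $\Phi$ is a contraction with ratio at most $\ell=(1+\zeta\kappa)^{-1}<1$. So the minimizer is unique, and
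\[
\|\beta_\RLS-\beta^{(t)}\|_*\le\frac{\ell^{\,t-1}}{1-\ell}\,\|\beta^{(2)}-\beta^{(1)}\|_*\to0\qquad(t\to\infty).
\]
Thus $\beta_\RLS\in\cV$.

\paragraph{Step 4: Test functions.} Apply part 4 of Proposition~\ref{prop:closure} to $(\beta^{(1)},\dots,\beta^{(T)},\beta_\star,|\beta_\star|^D)$ for the first claim, and to $(\beta_\RLS,\beta_\star,|\beta_\star|^D)$ for the second. Taking $x'=0$ in Definition~\ref{def:test} gives $|h(x;b)|\le C(1+\|x\|^2+|b|^{2D})$. Let $\bar h(x,b,u)$ be $h(x;b)$ truncated at the levels $\pm C(1+\|x\|^2+u^2)$. The average in the theorem equals $\int\bar h\dd\hat\nu_N$. Since $\bar h$ is continuous with quadratic growth, this integral is a $W_2$-continuous function of $\hat\nu_N$. It therefore converges in probability to a universal constant.
\end{proof}

\section{Proof of the Universality Principle for Fields}\label{sec:clt}

It remains to prove Theorem~\ref{thm:clt}. We show that the product of two Jacobians is a multiple of the identity up to a flat error. The covariance identity then gives a differential equation for the characteristic function.

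\subsection{Key Intermediate Results}

\subsubsection{Alternating Products Are Flat}

The first lemma replaces the combinatorics of the earlier proofs. It assumes no independence among the diagonal factors or among their entries.

\begin{lemma}\label{lem:words}
Fix $k\ge0$. Let $A_0,\dots,A_k$ be deterministic flat matrices with $\|A_m\|_\op\le C$. Let $\xi$ be a standard Gaussian vector of any dimension, and let $D_m=\diag(d^m(\xi))$, $1\le m\le k$, where the maps $d^m$ are smooth and
\[
\|D_m\|_\op\le C,\qquad\|\nabla d^m\|_\op\le C,\qquad|\E D_m|_2\to0.
\]
Then $W=A_0D_1A_1\cdots D_kA_k$ is flat.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being the hypothesis. Write $W_{p,q}=A_pD_{p+1}A_{p+1}\cdots D_qA_q$. These matrices have bounded operator norm, and by induction they are flat when $q-p<k$. The product rule gives
\begin{equation}\label{eq:product}
\nabla(W_{p,k})_{ij}=\sum_{m=p+1}^k\sum_{l=1}^N(W_{p,m-1})_{il}\,(W_{m,k})_{lj}\,\nabla d^m_l.
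\end{equation}

\emph{The fluctuation.} By \eqref{eq:product} with $p=0$ and the bound on $\nabla d^m$,
\[
\|\nabla W_{ij}\|^2\le C\sum_{m=1}^k\sum_l(W_{0,m-1})_{il}^2(W_{m,k})_{lj}^2
=C\sum_{m=1}^k\big[(W_{0,m-1}\circ W_{0,m-1})(W_{m,k}\circ W_{m,k})\big]_{ij}.
\]
Apply the second inequality in \eqref{eq:poincare} to each entry of $W$. By \eqref{eq:elem}, $W_{m,k}\circ W_{m,k}$ has bounded operator norm, and so
\[
|W-\E W|_4^4\le C\sum_{m=1}^k|W_{0,m-1}\circ W_{0,m-1}|_2^2=C\sum_{m=1}^k|W_{0,m-1}|_4^4\to0.
\]

\emph{The mean.} We have $\E W=A_0(\E D_1)(\E W_{1,k})+A_0H$, where $H_{ij}=\Cov((W_{1,k})_{ij},d^1_i)$. By \eqref{eq:cov} and \eqref{eq:product} with $p=1$,
\[
H=\sum_{m=2}^k\int_0^1\E\big[(B_{m,\theta}\circ W_{1,m-1})\,W_{m,k}\big]\dd\theta,
\qquad B_{m,\theta}=\nabla d^1(\xi^\theta)\,\nabla d^m(\xi)\tran.
\]
Since $\|B_{m,\theta}\|_\op\le C$, Jensen's inequality and \eqref{eq:elem} give
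\[
|\E W|_2\le C|\E D_1|_2+C\sum_{m=2}^k|W_{1,m-1}|_4\to0.
\]
Finally $|\E W|_4^4\le C|\E W|_2^2$ by \eqref{eq:elem}, so $\E W$ is flat as well.
\end{proof}

\subsubsection{Products of Jacobians}

Set $\cG_{-1}=\{0\}$. Theorem~\ref{thm:clt} holds trivially for this space.

\begin{lemma}\label{lem:jac}
Let $t\ge0$, and suppose that Theorem~\ref{thm:clt} holds for $\cG_{t-1}$. Let $x,z\in\cG_t$ and $r\in[0,1]$, and let $g,g'$ be $r$-correlated. There is a number $c_{xz}(r)$ such that $\nabla x(g)\nabla z(g')\tran-c_{xz}(r)I$ is flat for every $\Psi\in\sF$.
\end{lemma}

\begin{proof}
Realize the pair $g,g'$ as
\begin{equation}\label{eq:PQ}
g=P\xi,\quad g'=Q\xi,\qquad P=[\,I\ \ 0\,],\quad Q=[\,rI\ \ \sqrt{1-r^2}\,I\,],\quad\xi\sim\mathcal N(0,I_{2N}).
\end{equation}
Consider two algebras of symmetric matrices, viewed as functions of $\Psi$ and $\xi$:
\[
\cA=\{a(\Psi):a\in C(\cI)\},\qquad
\cD=\spn\big\{\diag\cos\big(z^1(g)+z^2(g')\big):z^1,z^2\in\cG_{t-1}\big\}.
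\]
Both contain $I$. On each of them, $\tau(B)=\lim N^{-1}\E\Tr B$ is universal. For $A\in\cA$ this follows from \eqref{eq:aflat}, which also shows that $A-\tau(A)I$ is flat. For $D\in\cD$ it follows from Theorem~\ref{thm:clt} for $\cG_{t-1}$, which also shows that $|\E D-\tau(D)I|_2\to0$, since the entries are bounded. The diagonal of any $D\in\cD$ is a smooth function of $\xi$ whose Jacobian has bounded operator norm.

A \emph{word} is a product of letters taken alternately from $\cA$ and $\cD$, each with $\tau=0$. The empty word is $I$. A word that has a letter from $\cA$ is flat, by Lemma~\ref{lem:words} and because bounded diagonal factors at the two ends preserve flatness. Call a word \emph{proper} if it is empty or its first letter is from $\cA$. By \eqref{eq:chain} and the choice of $\omega$, both $\nabla x(g)$ and $\nabla z(g')$ are fixed linear combinations of proper words. It therefore suffices to prove the following: for proper words $U$ and $V$, there is $c$ such that $UV\tran-cI$ is flat for all $\Psi\in\sF$.

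We use induction on the total length. If both words are empty, take $c=1$. If exactly one is empty, or if their last letters come from different algebras, then $UV\tran$ is a word with a letter from $\cA$, and we take $c=0$. Otherwise $U=U_0B$ and $V=V_0B'$, where $B,B'$ lie in the same algebra and $U_0,V_0$ are proper. Then
\[
UV\tran=U_0\big(BB'-\tau(BB')I\big)V_0\tran+\tau(BB')\,U_0V_0\tran.
\]
The first term is a word that begins with a letter from $\cA$, so it is flat. The induction hypothesis applies to the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Assume the theorem for $\cG_{t-1}$, and let $x,z\in\cG_t$. In the notation of \eqref{eq:PQ}, put $F(\xi)=x(P\xi)+z(Q\xi)$. This function is odd, so $\E F=0$. For $\theta$-correlated $\xi,\xi^\theta$, let
\[
\Gamma^\theta=\nabla F(\xi)\nabla F(\xi^\theta)\tran
=\big(\nabla x(P\xi)P+\nabla z(Q\xi)Q\big)\big(\nabla x(P\xi^\theta)P+\nabla z(Q\xi^\theta)Q\big)\tran.
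\]
We have $PP\tran=QQ\tran=I$ and $PQ\tran=rI$. The pairs $(P\xi,P\xi^\theta)$ and $(Q\xi,Q\xi^\theta)$ are $\theta$-correlated, and the two mixed pairs are $r\theta$-correlated. By Lemma~\ref{lem:jac}, $\Gamma^\theta-c(\theta)I$ is flat, where
\[
c(\theta)=c_{xx}(\theta)+c_{zz}(\theta)+r\,c_{xz}(r\theta)+r\,c_{zx}(r\theta)
\]
does not depend on $\Psi$. Since $\|\Gamma^\theta\|_\op\le C$, the function $c(\theta)=\lim N^{-1}\E\Tr\Gamma^\theta$ is bounded and measurable. Define
\[
\gamma=\int_0^1c(\theta)\dd\theta,\qquad\delta_j=\int_0^1\E\big|\Gamma^\theta_{jj}-c(\theta)\big|\dd\theta.
\]
By \eqref{eq:diag} and dominated convergence, $N^{-1}\sum_j\delta_j\to0$. By \eqref{eq:cov}, $|\Var F_j-\gamma|\le\delta_j$, so $\gamma\ge0$.

Let $\varphi_j(\lambda)=\E e^{\ii\lambda F_j}$. Apply \eqref{eq:cov} to the real and imaginary parts of $e^{\ii\lambda F_j}$ and to the centered variable $F_j$. This gives
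\[
\varphi_j'(\lambda)=\ii\,\E\big[e^{\ii\lambda F_j}F_j\big]=-\lambda\int_0^1\E\big[e^{\ii\lambda F_j(\xi)}\,\Gamma^\theta_{jj}\big]\dd\theta.
\]
Hence $|\varphi_j'(\lambda)+\gamma\lambda\varphi_j(\lambda)|\le\delta_j$ on $[0,1]$. The function $e^{\gamma\lambda^2/2}\varphi_j(\lambda)$ equals $1$ at $\lambda=0$, and on $[0,1]$ its derivative has modulus at most $e^{\gamma/2}\delta_j$. Therefore $|\varphi_j(1)-e^{-\gamma/2}|\le\delta_j$. Averaging over $j$ completes the induction.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

The delocalization of the sensing matrix entered the proof only through \eqref{eq:aflat}. We close with comments on this hypothesis and on the scope of the method.

\paragraph{Flatness is necessary.} Let $X=JS$ satisfy conditions 1 and 2 of Definition~\ref{def:class}, and let $\tilde X\in\sU_0(\mu)$. Take $\sigma=0$, $\rho(x)=x^2/2$ and $\zeta=1$. Suppose that the first conclusion of Theorem~\ref{thm:main} holds both when $\mathsf B$ is standard Gaussian and when it is a uniform sign. We claim that $X\in\sU_0(\mu)$.

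Here $\beta^{(t)}=p_t(X\tran X)\beta_\star$ for a fixed polynomial $p_t$ of degree exactly $t$. With $A=(J\tran J)^k-m_kI$, the vector $v=SAS\beta_\star$ is thus a fixed linear combination of $\beta_\star,\beta^{(1)},\dots,\beta^{(k)}$. For both priors,
\[
\frac1N\sum_j\E v_j^4=\frac3N\sum_j(A^2)_{jj}^2+(\E\mathsf B^4-3)\,|A|_4^4.
\]
The coordinates of $v$ have bounded eighth moments. By truncation, the left side differs from its analogue for $\tilde X$ by $o(1)$. Subtracting the identities for the two priors gives $|A|_4^4-|\tilde A|_4^4\to0$, where $\tilde A=(\tilde J\tran\tilde J)^k-m_kI$. Since $\tilde A$ is flat, so is $A$.

\paragraph{Other algorithms.} Proposition~\ref{prop:closure} applies equally to any algorithm that starts from the signal and noise of Step~1 and alternates entrywise Lipschitz maps with multiplication by continuous functions of $X\tran X$. On the way to its main theorem, \cite{DSL} also treats iterations driven by several matrices that need not commute. We have neither used nor reproved those intermediate results.

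\paragraph{Removing the signs.} The random signs served only to make odd, and hence centered, every vector to which a function of $\Psi$ is applied. Simulations in \cite{DSL} indicate that universality can fail without them, while \cite{GJKP} proves it for polynomial iterations on certain deterministic matrices once the all-ones direction is projected out. It would be interesting to know whether the present argument can be adapted to such matrices.

\end{document}
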